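\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{\bfseries When Does Encouragement Prevail\\ in Strategic Exploration?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Li's (2023) game of exploration on a Brownian landscape, encouragement overcomes
free-riding in the symmetric Markov equilibrium only under increasing returns to
cooperation and enough patience. We determine what remains of these conditions in other
equilibria. Increasing returns are necessary in every Markov equilibrium, and without
them we find the exact large-team limits of the best and worst Markov payoffs. With them,
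encouragement prevails in \emph{some} Markov equilibrium of a large $N$-player team once
normalized patience exceeds $\ln N-0.7885\ldots$, and in \emph{all} of them once it
exceeds $\ln N+\ln\ln N-1$. Both thresholds are sharp up to $o(1)$. Beyond Markov
strategies neither condition is needed: for every sufficiently short period, a strongly
symmetric equilibrium attains the first best exactly.
\end{abstract}

\section{Introduction}

A team that shares its discoveries can be more ambitious than any of its members. Each
member also has a reason to leave the work to the others. Whether a larger team innovates
much more than a small one depends on which of these forces is stronger.

Li (2023) studies this question in a game where players divide a resource between
exploring a Brownian landscape of technologies and exploiting the best technology found.
His main finding concerns the unique symmetric Markov perfect equilibrium (MPE). Its
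payoffs grow without bound with the team, as cooperative payoffs do, if and only if the
landscape has increasing returns to cooperation and the players are patient enough. The
encouragement effect is then said to prevail. He also finds the best MPE for two players.
He leaves open which MPE are best in larger teams, and whether non-Markov equilibria can
be efficient. This paper drops first symmetry and then the Markov restriction.

We begin with three bounds, valid for every team size. A \emph{ceiling} limits payoffs
in all MPE, and even in equilibria that condition on the entire explored landscape. A
family of \emph{rotation} equilibria comes close to it by having small groups explore in
turn. A \emph{floor} shows that no MPE of a large team is much worse than the symmetric
one.

These bounds become tight in large teams. Without increasing returns, they identify the
limits of the best and worst MPE payoffs. Both are finite, but their ratio can be
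arbitrarily large. With increasing returns, they give two thresholds on patience.
Asymptotically, Li's threshold is the one above which encouragement prevails in every
MPE. A lower threshold decides whether it prevails in any.

We then let the players react to each other's actions, which they may revise at intervals
of length $\Delta$. For all parameters with finite cooperative payoffs and all small
$\Delta$, the strongly symmetric equilibrium payoffs fill the whole interval from the
single-agent value to the cooperative value, endpoints included. This answers Li's
question on efficiency in the affirmative.

\subsection{Related Literature}

The closest work is Li (2023), whose model and characterization of MPE we use. Brownian
landscapes go back to Callander (2011). Cetemen, Urgun and Yariv (2023) study collective
search on such a landscape with irreversible exit.

The encouragement effect is due to Bolton and Harris (1999). Bolton and Harris (2000)
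describe all MPE of an undiscounted bandit game by solving a static game at each belief.
Our best-response condition has the same form as theirs, but the incentive to explore is
now each player's own continuation payoff, which is endogenous and differs across
players. Turn-taking appears in Keller, Rady and Cripps (2005), Keller and Rady (2010)
and Li (2023). Our construction combines it with the chattering and bang-bang techniques
of control theory.

H\"orner, Klein and Rady (2022) show that strongly symmetric equilibria of bandit games
with a Brownian component approach efficiency as $\Delta\to0$, and that the worst ones
approach the single-agent value. Li's game lies outside their class. We borrow their
discretization and their idea of a pause followed by renewed cooperation, which descends
from Abreu (1986). The new ingredient is an estimate on the planner's policy near her
stopping threshold. It gives exact efficiency at positive $\Delta$, without public
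randomization.

\section{The Exploration Game}

There are $N\ge2$ players with discount rate $r>0$. Technology $x\ge0$ has quality
$W(x)=-a+\mu x+\sigma B_x$, where $B$ is a standard Brownian motion, $\sigma>0$ and
$a\ge0$. A status quo of quality $0$ is always available. Let
\[
S(x)=\max\Big\{0,\max_{x'\le x}W(x')\Big\},\qquad A(x)=S(x)-W(x).
\]
We call $A$ the \emph{gap}; it starts at $a$. At time $t$ the qualities on $[0,X_t]$ are
public, with $X_0=0$. Player $n$ devotes $k_{n,t}\in[0,1]$ to exploration, and the
frontier $X_t$ moves at speed $K_t=\sum_nk_{n,t}$. Her payoff is
\[
u_n=\E\int_0^\infty re^{-rt}(1-k_{n,t})e^{S(X_t)}\,dt .
\]
Continuation payoffs are divided by the current value of $e^S$. We call $y_n=u_n-1$ her
\emph{surplus}, and write $K_{\neg n}=K-k_n$ and
\[
\theta=\frac{2\mu}{\sigma^2},\qquad \rho=\frac{\sigma^2}{2r},\qquad
\beta(a,u)=\rho\big(u''(a)-\theta u'(a)\big).
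\]
Thus $\rho$ measures patience. Returns to cooperation are \emph{increasing} if
$\theta>-1$ and \emph{constant} if $\theta=-1$. We maintain Li's assumption, which is
equivalent to finiteness of the cooperative value.

\begin{assumption}\label{asm}
$\theta<\theta_N:=1/(N\rho)-1$.
\end{assumption}

\subsection{Known Results}

We take the following facts from Li (2023, Propositions 1 and 5, Corollary 1, Lemma 1
and Section 4.2).

A cooperative team of $N\ge1$ players explores at full intensity until the gap reaches a
cutoff $a_N^*>0$, which strictly increases in $N$. Its value $U_N^*$ is $C^1$ and
nonincreasing. It exceeds $1$ and solves $N\beta(a,u)=u$ below the cutoff, equals $1$
above it, and satisfies the \emph{normal reflection} condition
\begin{equation}\label{refl}
u(0)+u'(0)=0 .
\end{equation}
By its closed form, $U^*_N$ diverges as $\theta\uparrow\theta_N$, and also as
$N\to\infty$ when $\theta=-1$.

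An \emph{MPE} is a profile of right-continuous, piecewise Lipschitz functions of the gap
that are mutual best responses at every gap. Such a profile is an MPE with payoffs $u_n$
if and only if each $u_n$ is $C^1$ and piecewise $C^2$, satisfies \eqref{refl}, and,
wherever $u_n''$ is continuous,
\begin{equation}\label{fk}
K\beta(a,u_n)=y_n+k_n
\end{equation}
with $k_n$ maximizing $k(\beta(a,u_n)-1)$ on $[0,1]$. Where $K>0$, this last requirement
says that
\begin{equation}\label{br}
k_n=1\ \text{ if } y_n>K_{\neg n},\qquad k_n=0\ \text{ if } y_n<K_{\neg n}.
\end{equation}
In every MPE, $y_n\ge0$, and $K>0$ exactly on a bounded interval $[0,\bar a)$ with
$\bar a>0$. The payoff $U_N^\dagger$ of the symmetric MPE solves
$\beta(a,u)=\max\{1,u/N\}$ wherever it exceeds $1$.

\subsection{Landscape Strategies}

A \emph{landscape strategy} is a process $k_n(x)\in[0,1]$ that is progressively
measurable for the augmented filtration $(\mathcal F_x)$ of $W$. It prescribes an action
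for the moment when the frontier is at $x$. The frontier passes $x$ at time
$\int_0^x1/K$, and if it comes to rest, everyone exploits. Set
\[
D(x,x')=\exp\Big(-r\int_x^{x'}\frac1K\Big),\qquad
dF_n=de^{S}-r\frac{k_n}{K}e^{S}dx ,
\]
with $0/0=0$. A change of variables and an integration by parts give
\begin{equation}\label{pay}
u_n=1+\E\int_0^\infty D(0,x)\,dF_n(x).
\end{equation}
A \emph{landscape equilibrium} is a Nash equilibrium in these strategies at the given
initial gap. Every MPE is one. So is every equilibrium that is Markov in the full state
$(A,S)$.

\section{Bounds on Markov Equilibria}

All our bounds solve one equation with different right-hand sides. Given a function $G$
of the surplus, let $U[G]$ be the largest nonincreasing $C^1$ function that satisfies
\eqref{refl}, tends to $1$ at infinity, and solves
\[
\beta(a,U)=G(U(a)-1)\quad\text{wherever } U(a)>1 .
\]
Appendix~\ref{app:ode} constructs $U[G]$ and shows that it decreases in $G$. For example,
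$U_N^\dagger=U[G_N^\dagger]$ with $G^\dagger_N(y)=\max\{1,(y+1)/N\}$.

\subsection{The Ceiling}

An intensity $K>0$ requires at least $\lceil K\rceil$ explorers. One of them contributes
at most $K/\lceil K\rceil$, so by \eqref{br} her surplus is at least
$K(1-1/\lceil K\rceil)$. If no surplus exceeds $y$, the intensity is therefore at most
\begin{equation}\label{kappa}
\kappa(y)=\max\Big\{j,\frac{j+1}{j}\,y\Big\}\qquad\text{for } y\in[j-1,j],\ j=1,2,\dots
\end{equation}
This function is continuous and nondecreasing. Define $g(y)=y/\kappa(y)$ and
\[
G_N^C(y)=\max\Big\{g(y),\min\Big\{\frac y{N-1},\frac{y+1}N\Big\}\Big\},\qquad
G_N^R(y)=\max\Big\{g(y),\frac yN\Big\}+\frac1N .
\]
On $[0,N-1]$ we have $g\le G_N^C\le G_N^R=g+1/N\le1$. Beyond $N-1$, both $G^C_N$ and
$G^R_N$ equal $(y+1)/N$.

\begin{proposition}[Ceiling]\label{ceil}
In every landscape equilibrium, each player's payoff is at most $U[G_N^C](a)$. If $N=2$,
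the average payoff is at most $U[G_2^R](a)$.
\end{proposition}

The function $U[G_2^R]$ is the average payoff in Li's best two-player MPE. He suggests
that conditioning on the best known quality may improve efficiency. With two players it
cannot, and neither can any other information about the explored landscape.

\subsection{Rotation Equilibria}

When all surpluses equal $y$, the intensity $\kappa(y)$ is supplied either by $j$
full-time explorers or by $j+1$ indifferent ones. Rotating this group keeps the surpluses
nearly equal, at a cost to each player of a share $1/N$ of the work.

\begin{proposition}[Rotation]\label{rot}
For every $\epsilon>0$ there is an MPE in which $|u_n(a)-U[G_N^R](a)|<\epsilon$ for all
$n$ and $a$.
\end{proposition}

Li (2023, Section 6.2) asks whether welfare is maximized by alternating between integer
intensities and allocations common to all $N$ players. That scheme corresponds to a
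function $G\ge G_N^R$, with $G(y)=\min\{1,y+1/N\}>G_N^R(y)$ on $(1/2,1)$ if $N\ge3$. By
Lemma~\ref{comp}(i), the answer is negative whenever $N\ge3$ and $U[G_N^R](0)>3/2$.

\subsection{The Floor}

Let $M=\lfloor N^{1/3}\rfloor$ and
\[
G_N^F(y)=\begin{cases}
\max\{1+1/M,\ (y+1)/(N-M)\}, & y+1\le(M+1)N,\\
(y+1)/N, & y+1>(M+1)N.
\end{cases}
\]

\begin{proposition}[Floor]\label{floor}
In every MPE, the average payoff is at least $U[G_N^F]$, and each player's payoff is at
least $U[G_N^F]/(M+1)$.
\end{proposition}

\section{Markov Equilibria: Comparative Statics}

The large-team results involve the constant\footnote{The same series arises in Alladi
and Grinstead (1977); $e^{c_0-1}=0.8093\ldots$ is known as the Alladi--Grinstead
constant.}
\[
c_0=\sum_{j\ge1}\frac1{j+1}\ln\frac{j+1}j=0.78853\ldots
\]

\begin{proposition}[Large Teams without Increasing Returns]\label{large}
Let $\theta\le-1$. No player in any landscape equilibrium, for any $N$, obtains more than
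the finite amount $U[g](a)$. As $N\to\infty$, the supremum and the infimum of the average
payoff over all MPE converge, uniformly in $a$, to $U[g]$ and $U[1]$ respectively. If
$\theta=-1$, then
\[
U[1](0)=\frac{e^\rho-1}{\rho},\qquad U[g](0)\sim e^{\rho+c_0-1}\quad\text{as }\rho\to\infty .
\]
\end{proposition}

The function $U[1]$ is the symmetric payoff of a large team. The symmetric MPE is thus
asymptotically the worst. Under constant returns and high patience, the best MPE improve
on it by a factor of about $0.81\rho$.

Under increasing returns, Li treats $N$ as a real number and raises it to the boundary of
Assumption~\ref{asm}. Asymmetric equilibria need an integer $N$, so we approach the same
boundary by letting $\theta\uparrow\theta_N$ with $N$ and $\rho$ fixed. Put
\[
\underline\rho_N=\ln N-c_0,\qquad \overline\rho_N=\ln N+\ln\ln N-1 .
\]

\begin{proposition}[Patience Thresholds]\label{thr}
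For every $\epsilon>0$, the following holds for all sufficiently large $N$ and every
initial gap.
\begin{enumerate}[label=(\roman*)]
\item If $\rho\le\underline\rho_N-\epsilon$, the average payoff is at most $N$ in every
landscape equilibrium, for every $\theta<\theta_N$.
\item If $\underline\rho_N+\epsilon\le\rho\le\overline\rho_N-\epsilon$, then
$U_N^\dagger\le N$ for every $\theta<\theta_N$, but there are MPE in which every player's
payoff diverges as $\theta\uparrow\theta_N$.
\item If $\rho\ge\overline\rho_N+\epsilon$, every player's payoff diverges as
$\theta\uparrow\theta_N$, uniformly over all MPE.
\end{enumerate}
\end{proposition}

The condition $r<\hat r$ in Li's Corollary 3 is
$\rho>(\theta-\ln(1+\theta))/\theta^2$. At $\theta=\theta_N$ it reads
$\rho>\overline\rho_N+o(1)$. Part (iii) extends his conclusion from one MPE to all. Part
(ii) shows that his condition is not necessary, and part (i) that it can be relaxed no
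further. At a given high $\rho$, the largest team in which encouragement can prevail has
size about $e^{\rho+c_0}$, compared with $e^{\rho+1}/\rho$ under symmetry.

\section{Non-Markov Equilibria and Efficiency}

Suppose now that actions are chosen simultaneously at times $0,\Delta,2\Delta,\dots$ and
held fixed in between. Payoffs and the frontier evolve as before. Strategies may depend
on past actions and on the explored landscape. A \emph{strongly symmetric equilibrium}
(SSE) is a pure subgame perfect equilibrium in which all players take the same action
after every history. Let $U_m^\Delta$ be the cooperative value of $m$ players under this
timing, and let $\delta=e^{-r\Delta}$.

\begin{proposition}[Exact Efficiency]\label{sse}
There is $\bar\Delta>0$ such that, for all $\Delta<\bar\Delta$ and all $a\ge0$, the set
of SSE payoffs is exactly
\[
[\,U_1^\Delta(a),\,U_N^\Delta(a)\,].
\]
This interval contains the average payoff of every Nash equilibrium. Moreover,
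$\delta U_m^*\le U_m^\Delta\le U_m^*$ for $m\in\{1,N\}$.
\end{proposition}

With frequent actions, the best equilibrium payoff therefore diverges whenever the
cooperative one does. This includes constant returns, and increasing returns at any
discount rate.

A deviation is punished by a pause, calibrated to leave everyone with the single-agent
value. The difficulty lies near the planner's stopping threshold, where the surplus from
cooperation vanishes and so does the penalty. We show that the planner's step $K\Delta$
vanishes at least as fast as the surplus. A shirker gains only if the others' step moves
the gap below $a_1^*$, and that is of smaller order.

\section{Discussion}

\paragraph*{Fixed team size.}
For fixed $N\ge3$ we do not determine the supremum of the average MPE payoff.
Propositions~\ref{ceil} and~\ref{rot} place it between $U[G_N^R]$ and $U[G_N^C]$. It is
natural to guess that it always equals $U[G_N^R]$, as it does for two players. The remark
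in Appendix~\ref{app:rot} refutes this for every $N\ge3$: unequal payoffs can make two
players willing to explore together when equal payoffs would not.

\paragraph*{Timing.}
Proposition~\ref{sse} uses the divisibility of the resource, which is part of Li's model.
The bound $\bar\Delta$ is uniform in the gap, but it may depend on $N$ and the other
parameters.

\section{Concluding Remarks}

Increasing returns and patience are needed for encouragement to prevail as long as
players respond only to what has been discovered. Dividing the work well lowers the
patience required, by an amount we have computed for large teams. Once players can also
respond to each other's effort, and do so often enough, free-riding need not cause any
loss.

\appendix

\section{Properties of the Functions $U[G]$}\label{app:ode}

Write $\cL f=\rho(f''+\theta f')$, so that $u(a)=1+f(T-a)$ has $\beta(a,u)=\cL f(T-a)$.
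Let $\gamma>0>\gamma_-$ be the roots of $\rho\gamma(\gamma+\theta)=1$, and let $\lambda$
be the positive root of $N\rho\lambda(\lambda+\theta)=1$. Assumption~\ref{asm} says that
$\lambda>1$.

Every $G$ we use is nonnegative, piecewise Lipschitz, of at most linear growth, and
bounded away from zero outside each neighborhood of $0$. Near $0$ it is a positive
constant or equals $y+c$ with $c\ge0$. Up to translation, there is then a unique nonzero,
nondecreasing $C^1$ function $\psi$ on $\mathbb R$ with $\psi(-\infty)=0$ and
$\cL\psi=G(\psi)$ on $\{\psi>0\}$. Indeed, at low levels the equation is linear: $\psi$
is a multiple of $e^{\gamma z}$ if $G(0)=0$, and otherwise leaves zero with zero slope.
Since $e^{\theta z}\psi'$ increases, $\psi$ continues uniquely with positive slope, and
it tends to infinity.

Let $p(y)$ be the slope of $\psi$ at level $y$, and let $b(y)=p(y)-y$. Then $p(0)=b(0)=0$
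and
\begin{equation}\label{phase}
p'=\frac{G}{\rho p}-\theta,\qquad \rho b'=\frac{G}{y+b}-\rho(1+\theta).
\end{equation}
These definitions make sense for all $\theta$, including $\theta_N$. The function
$1+\psi(T-a)$ satisfies \eqref{refl} exactly when $b(\psi(T))=1$.

Whenever we write $U[G]$, one of two cases applies. Either $\theta<\theta_N$ and
$G=(y+1)/N$ for large $y$, so that $p(y)/y\to\lambda>1$. Or $\theta\le-1$, so that $b$
increases, and cannot stay bounded because $\int^\infty dy/y$ diverges. In both cases
$b\to\infty$. So $b=1$ has a largest root $\hat y$, and $b>1$ beyond it. With
$\psi(\hat T)=\hat y$ we obtain
\begin{equation}\label{rep}
U[G](a)=1+\psi(\hat T-a),\qquad \int_{U[G](a)-1}^{\hat y}\frac{dy}{p(y)}=a
\quad\text{if }U[G](a)>1 .
\end{equation}
If $\theta\le-1$, or if $G\ge(y+1)/N$ everywhere, then $b'>0$ at each root, so the root
is unique.

\begin{lemma}[Comparison]\label{comp}
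\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $G_1\le G_2$ and $\theta_1\ge\theta_2$, then for $0\le y_0\le y$,
\[
0\le p_2(y)-p_1(y)\le p_2(y_0)-p_1(y_0)
+\int_{y_0}^y\Big(\frac{G_2-G_1}{\rho p_1}+\theta_1-\theta_2\Big).
\]
The first inequality is strict beyond any interval on which $G_1<G_2$. For a common
$\theta$, $U[G_2]\le U[G_1]$.
\item Suppose that $G_j\ge G$, that $p_j\to p$ locally uniformly, and that $b=1$ has a
single root. Then $U[G_j]\to U[G]$ uniformly.
\item If $G=y+c$ on $[0,1/2]$, then $\gamma y\le p\le\gamma(y+c)$ there. If $G\ge y/N$
and $\theta\le\theta_N$, then $b\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The difference $d=p_2-p_1$ vanishes at $0$ and solves
\[
d'=\frac{G_2-G_1}{\rho p_2}+\theta_1-\theta_2-\frac{G_1}{\rho p_1p_2}\,d .
\]
This gives the claims about $d$. Then $\hat y_2\le\hat y_1$, and \eqref{rep} orders the
payoffs.

(ii) We have $\hat y_j\le\hat y$, and every limit point of $\hat y_j$ solves $b=1$. Hence
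$\hat y_j\to\hat y$, and \eqref{rep} gives pointwise convergence. It is uniform because
the functions are monotone and continuous on $[0,\infty]$.

(iii) The function $\gamma(y+c)$ solves \eqref{phase} and starts weakly above $p$. The
lower bound follows from (i) with $G_1=y$. Finally, if $G\ge y/N$ and
$\theta\le\theta_N$, then $b'>0$ wherever $b<0$.
\end{proof}

\begin{lemma}[Divergence]\label{div}
Suppose that $G=(y+1)/N$ for $y>Y$, and let $b^\circ$ denote $b$ at $\theta=\theta_N$. If
$b^\circ(Y)\ge1$, then $U[G]\le1+Y$ for all $\theta<\theta_N$. If $b^\circ(Y)<1$, then
$U[G](a)\to\infty$ for each $a$ as $\theta\uparrow\theta_N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{comp}(i), $0\le b-b^\circ\le(\theta_N-\theta)y$. For $y>Y$, equation
\eqref{phase} gives $b'=\theta_N-\theta$ whenever $b=1$. In the first case, therefore,
$b>1$ on $(Y,\infty)$ and $\hat y\le Y$. In the second case $b^\circ<1$ on $[Y,\infty)$,
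since the constant $1$ solves the same equation. So $\hat y\to\infty$ as
$\theta\uparrow\theta_N$. As $p\le y+1$ on $[Y,\hat y]$, we get
$U[G](a)\ge e^{-a}(1+\hat y)$ once the right-hand side exceeds $1+Y$.
\end{proof}

\section{Proof of Proposition~\ref{ceil}}\label{app:ceil}

The maximum of $\mu x+\sigma B_x$ up to an independent exponential time of rate $r/N$ is
exponential with parameter $\lambda$. Hence
\begin{equation}\label{int}
\E\int_0^\infty e^{-rx/N}de^{S(x)}=\frac{e^{-\lambda a}}{\lambda-1},\qquad
\E\int_0^\infty e^{-rx/N}e^{S(x)}dx<\infty .
\end{equation}
Since $D(x,x')\le e^{-r(x'-x)/N}$, the integrals below converge absolutely.

Fix a landscape equilibrium. For a progressive process $h$ with $0\le h\le K$, let
$dF_h=de^S-r(h/K)e^Sdx$, and let $y_h$ be a progressive version of
\[
y_h(x)=e^{-S(x)}\,\E\Big[\int_x^\infty D(x,x')\,dF_h(x')\Bigm|\mathcal F_x\Big].
\]
Then $h=k_n$ gives player $n$'s continuation surplus $y_n$, and $h=K/N$ gives the average
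surplus $\bar y$. A statement holds \emph{along the play} if it holds for almost every
$(x,\omega)$ with $D(0,x)>0$. In particular, $K>0$ along the play.

\begin{lemma}[Participation]\label{part}
Along the play, $y_n\ge0$, and $y_n\ge K_{\neg n}$ wherever $k_n>0$.
\end{lemma}

\begin{proof}
For fixed $x$, player $n$ can stop exploring from $x$ onward on the event
$\{y_n(x)<0\}$. This gives her a nonnegative continuation surplus, so the event meets
$\{D(0,x)>0\}$ in a null set.

Next fix $\epsilon>0$, and let her replace $k_n$ by $0$ on
$\Gamma=\{k_n>0,\ K_{\neg n}>\max(y_n,\epsilon)\}$. Put
\[
\eta=r\ind_\Gamma\Big(\frac1{K_{\neg n}}-\frac1K\Big)
=\frac{rk_n\ind_\Gamma}{KK_{\neg n}}\in[0,r/\epsilon].
\]
The deviation changes $D(0,x)$ to $\tilde D(x)=D(0,x)\exp(-\int_0^x\eta)$, and adds
$\eta K_{\neg n}e^Sdx$ to $dF_n$. Moreover,
\[
D(0,x')-\tilde D(x')=\int_0^{x'}\tilde D(x)\eta(x)D(x,x')\,dx .
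\]
By \eqref{pay}, Fubini's theorem and conditioning on $\mathcal F_x$, her gain is
\[
\E\int_0^\infty\tilde D\,\eta\,e^S\,(K_{\neg n}-y_n)\,dx .
\]
The integrand is positive on $\Gamma\cap\{D(0,\cdot)>0\}$ and zero elsewhere, so this set
is null. Now let $\epsilon\downarrow0$.
\end{proof}

\begin{lemma}[Verification]\label{ver}
Let $v\ge0$ be bounded, with a bounded Lipschitz derivative and $v(0)+v'(0)=-1$. Suppose
that $K\beta(A,v)\le v(A)+h$ along the play. Then, for every $x$, $y_h(x)\le v(A(x))$
almost surely on $\{D(0,x)>0\}$.
\end{lemma}

\begin{proof}
Let $\tau_j$ be the smaller of $x+j$ and $\inf\{x'\ge x:D(x,x')<e^{-j}\}$. On
$[x,\tau_j]$ the process $D=D(x,\cdot)$ is absolutely continuous. Since $S$ grows only
when $A=0$, It\^o's formula gives, up to a martingale increment,
\[
d\big(De^Sv(A)\big)=D\Big[re^S\Big(\beta(A,v)-\frac{v(A)}K\Big)dx'-de^S\Big]\le-D\,dF_h .
\]
As $v\ge0$, it follows that
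$e^{S(x)}v(A(x))\ge\E[\int_x^{\tau_j}D\,dF_h\mid\mathcal F_x]$. The process $D$ vanishes
beyond $\lim_j\tau_j$, so dominated convergence completes the proof.
\end{proof}

Define
\[
\kappa_A(y)=\max\{K\in[1,N]:K(\lceil K\rceil-1)\le Ny\},\qquad
G_N^A(y)=\frac y{\kappa_A(y)}+\frac1N .
\]
Like $\kappa$, the function $\kappa_A$ is continuous, nondecreasing and equal to $1$ on
$[0,1/N]$. It equals $N$ from $N-1$ onward. Lemma~\ref{part} and the derivation of
\eqref{kappa} give $K\le\kappa(\max_ny_n)$ along the play. Summing $y_n\ge K-k_n$ over
the explorers gives $K\le\kappa_A(\bar y)$.

We show that
\begin{equation}\label{two}
u_n\le U[G_N^C](a)\qquad\text{and}\qquad \frac1N\sum_nu_n\le U[G_N^A](a).
\end{equation}
This proves the proposition, because $G_2^A=G_2^R$. To treat both bounds together, let
$(\chi,G,h)$ be either $(\kappa,G_N^C,k_n)$, with $n$ arbitrary, or
$(\kappa_A,G_N^A,K/N)$. In both cases,
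\begin{equation}\label{key}
K\le\chi(y)\quad\Longrightarrow\quad KG(y)\le y+h .
\end{equation}
This is immediate in the second case. In the first, $Kg(y)\le y$, and
$K\le(1-k_n)(N-1)+k_nN$ gives $K\min\{y/(N-1),(y+1)/N\}\le y+k_n$.

Let $\psi$, $b$ and $\hat T$ belong to $G$. Let $\mathcal T$ be the set of $T\ge\hat T$
such that $K\le\chi(\psi(T-A))$ along the play. It is closed, by continuity. It is also
nonempty. Indeed, $y_h\le e^{-\lambda A}/(\lambda-1)$ by \eqref{int}, so $K\le1$ once $A$
exceeds some constant, and below that constant $\chi(\psi(T-A))\ge N$ for large $T$.

For $T\in\mathcal T$ put $b_T=b(\psi(T))\ge1$. By \eqref{key}, the function
$v(a)=\psi(T-a)/b_T$ satisfies the hypotheses of Lemma~\ref{ver}. Therefore
\begin{equation}\label{slide}
y_h\le\psi(T-A)/b_T
\end{equation}
along the play and at $x=0$. Hence $K\le\chi(\psi(T-A)/b_T)$ along the play.

If $T>\hat T$, then $b_T>1$. By compactness of $\{z\le T:\psi(z)\ge1/N\}$, all small
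$\epsilon>0$ satisfy
\[
\psi(z)/b_T\le\max\{1/N,\psi(z-\epsilon)\}\qquad\text{for all }z\le T .
\]
Since $\chi=1$ on $[0,1/N]$, this gives $T-\epsilon\in\mathcal T$. Thus
$\min\mathcal T=\hat T$, and \eqref{slide} at $T=\hat T$ and $x=0$ is \eqref{two}. \qed

\section{Proof of Proposition~\ref{rot}}\label{app:rot}

We need an elementary bang-bang lemma. It plays the role of Li's splitting procedure, but
allows unequal shares.

\begin{lemma}[Partition]\label{split}
Let $h'\ge c>0$ on an interval $J$. Let $\ell_n>0$ and $m_n$ satisfy $\sum_n\ell_n=|J|$,
$\sum_n\ell_nm_n=\int_Jh$ and $\max_nm_n-\min_nm_n\le\frac c2\min_n\ell_n$. Then $J$ has a
partition into finite unions of intervals $J_n$ such that $|J_n|=\ell_n$ and $h$ has mean
$m_n$ on $J_n$.
\end{lemma}

\begin{proof}
Choose the sets one at a time. Close the gaps in the unassigned set to obtain an interval
of length $\ell$. On it, $h(t)-ct$ is nondecreasing, and the mean of $h$ is a weighted
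average of the remaining $m_n$. If at least two sets remain, slide a window of length
$\ell_n$ across this interval. The mean over the window moves continuously from at least
$c(\ell-\ell_n)/2$ below the overall mean to at least that far above it, so it takes the
value $m_n$. The last set is whatever remains.
\end{proof}

We use the distance $z$ to the stopping threshold as the variable. By the
characterization of MPE, it suffices to find, on some interval, piecewise Lipschitz
actions with $K>0$ and $C^1$ functions $y_n$ that satisfy \eqref{br} and
\begin{equation}\label{sys}
\cL y_n=(y_n+k_n)/K,
\end{equation}
with $y_n=y_n'=0$ at the left end and $y_n'=y_n+1$ at the right end. At the finitely many
switch points, actions are made right-continuous in the gap.

\subsubsection*{Step 1: Modes of play.}

Let $I$ be a set of $m$ players. In the \emph{pure mode}, $k_n=\ind_I(n)$. This satisfies
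\eqref{br} if all surpluses lie in $[m-1,m]$. In the \emph{mixed mode}, for $m\ge2$,
\[
K=\frac1{m-1}\sum_{n\in I}y_n,\qquad k_n=(K-y_n)\ind_I(n).
\]
Near any point $(y,\dots,y)$ with $0<y<m-1$, members of $I$ have $0<k_n<1$ and are
indifferent, while the others have $y_n<K$. So \eqref{br} holds there.

Let $y_*=(N-1)^2/N$ and fix $0<\eta<1/(2N)$. Assign a type of mode to each level
$y\in(0,y_*)$ as follows. Within $\eta$ of one of the integers $1,\dots,N-2$, take the
mixed mode with $m=N$. Elsewhere in $(j-1,j)$, take the pure mode with $m=j$ if
$y<j^2/(j+1)$, and the mixed mode with $m=j+1$ if not. At levels $y\ge y_*$, let everyone
play $\min\{1,y/(N-1)\}$, which satisfies \eqref{br} if all surpluses equal $y$.

If all surpluses equal $y$, the right-hand side of \eqref{sys}, averaged over the $N$
cyclic shifts of $I$, is $G_\eta(y):=y/K+1/N$. This equals $1$ on the
$\eta$-neighborhoods and $G_N^R$ elsewhere. Hence $G_\eta\ge G_N^R\ge(y+1)/N$, and
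Lemma~\ref{comp} gives $U[G_\eta]\to U[G_N^R]$ uniformly as $\eta\to0$. It remains to
approximate $U[G_\eta]$ for fixed $\eta$.

\subsubsection*{Step 2: Fast rotation.}

Let $\psi$, $p$, $b$, $\hat y$ and $\hat T$ belong to $G_\eta$, with $\psi$ leaving zero
at $z=0$. Fix $z_0\in(0,\hat T)$ with $\psi(z_0)<1/2$. For $|\xi-\hat y|\le\zeta$, let
$\psi_\xi$ solve $\cL\psi_\xi=G_\eta(\psi_\xi)$ on $[z_0,\hat T]$, with value $\xi$ and
slope $\xi+1$ at $\hat T$. For small $\zeta$, these solutions have slopes bounded away
from zero, satisfy $0<\psi_\xi(z_0)<1/2$, and are continuous in $\xi$ in the $C^1$ norm.

Let $\nu$ be large. At $z$, use the type assigned to the level $\psi_\xi(z)$, with
$I=\{1,\dots,m\}+\lfloor\nu z\rfloor$ modulo $N$. Solve \eqref{sys} backward from
$y_n(\hat T)=\xi$ and $y_n'(\hat T)=\xi+1$. As long as $\psi_\xi\ge y_*$, the solution is
$y_n=\psi_\xi$. On the rest of the interval, the modes satisfy \eqref{br} and are
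uniformly Lipschitz in the surpluses on a tube around $(\psi_\xi,\dots,\psi_\xi)$. The
width of the tube does not depend on $\xi$ or $\nu$.

Evaluate the right-hand side of \eqref{sys} at the center of the tube and subtract
$G_\eta(\psi_\xi)$. The result integrates to $O(\nu^{-2})$ over each full cycle of length
$N/\nu$ in which the type does not change. The number of type changes is bounded, so its
integral over any subinterval is $O(1/\nu)$. Gronwall's inequality now shows that, for
large $\nu$, the solution stays in the tube and
\begin{equation}\label{avg}
\|y_n-\psi_\xi\|_{C^1[z_0,\hat T]}=O(1/\nu)\qquad\text{uniformly in }\xi .
\end{equation}
The solution is continuous in $\xi$, because the points at which the type changes are.

The quantity $\psi_\xi'-p(\psi_\xi)$ equals $1-b(\xi)$ at $\hat T$, and keeps its sign by
uniqueness in \eqref{phase}. It therefore has opposite signs at $z_0$ for
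$\xi=\hat y\pm\zeta$. By \eqref{avg} and the intermediate value theorem, for large $\nu$
some $\xi$ makes the average $\bar y$ of the $y_n$ satisfy
$\bar y'(z_0)=p(\bar y(z_0))$. Thus $(\bar y,\bar y')(z_0)=(\psi,\psi')(L)$ for some $L$
close to $z_0$, with $\psi(L)<1/2$.

\subsubsection*{Step 3: Reaching the stopping threshold.}

On $[0,L]$, let player $n$ explore alone on a set $J_n$, where the $J_n$ partition the
interval. Starting from zero value and slope, \eqref{sys} gives
\[
y_n(z)=\int_0^z\frac{e^{\gamma(z-s)}-e^{\gamma_-(z-s)}}{\rho(\gamma-\gamma_-)}
\ind_{J_n}(s)\,ds .
\]
So $(y_n,y_n')(L)$ is an invertible linear function of the two moments
$\int_{J_n}e^{-\gamma s}ds$ and $\int_{J_n}e^{-\gamma_-s}ds$. We want it to match the data
at $z_0$ from Step 2.

The required moments sum to those of $[0,L]$, since $N\psi$ solves $\cL y=y+1$ there. By
\eqref{avg}, they are within $O(1/\nu)$ of equal shares. For large $\nu$,
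Lemma~\ref{split} provides the sets $J_n$; we apply it in the variable
$t=\int_0^se^{-\gamma s'}ds'$, with $h=e^{(\gamma-\gamma_-)s}$. The resulting $y_n$ are
nondecreasing and end below $1$, so \eqref{br} holds.

Translating the piece from Step 2 by $L-z_0$ and joining it to this one gives an MPE. On
$[0,L]$, all surpluses are small if $z_0$ is. Choosing first $z_0$ small, then $\zeta$
small, and then $\nu$ large, brings every payoff uniformly close to $U[G_\eta]$. \qed

\begin{remark}
Let $N\ge3$ and $U[G_N^R](0)=3/2$. By continuity, this occurs at $\theta=-1$ for some
$\rho$. Then some MPE has average payoff above $3/2$ at $a=0$.

To see this, let $p$ belong to $G=y+1/N$, so that $\hat y=1/2$. Fix a small $d>0$. For
$\xi\in[1/2,1/2+d]$, give players $1$ and $2$ the terminal surplus $\xi+d$ and the others
$\xi-2d/(N-2)$, with $y_n'=y_n+1$. Run the mixed mode of $I=\{1,2\}$ backward over a short
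interval. There $K=y_1+y_2>1$, so $\cL\bar y<\bar y+1/N$. At the left end,
$\bar y'-p(\bar y)$ is therefore positive for $\xi=1/2$. For $\xi=1/2+d$ it is negative if
the interval is short enough, as it equals $1-b(\xi)<0$ at the right end. So it vanishes
for some $\xi>1/2$. For small $d$ the players' data are nearly equal, and Step 3
completes the MPE.
\end{remark}

\section{Proof of Proposition~\ref{floor}}

Fix an MPE and use the variable $z=\bar a-a\in[0,\bar a]$. By \eqref{fk} and \eqref{br},
\[
0\le\cL u_n=(y_n+k_n)/K\le\max\{1,u_n\},\qquad u_n(0)=1,\quad u_n'(0)=0 .
\]
So each $u_n$ is nondecreasing in $z$ and has a Lipschitz derivative.

Consider the averages of the $u_n$ over all sets of $M$ players, together with the $N$
functions $(M+1)u_n$. Let $\Phi$ be the minimum of this finite family. It is
nondecreasing and semiconcave. Almost everywhere, its first two derivatives agree with
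those of a member attaining the minimum. We claim that
\begin{equation}\label{super}
\cL\Phi\le G_N^F(\Phi-1)\qquad\text{almost everywhere.}
\end{equation}

Every member $f$ of the family satisfies $\cL f\le f/K$. If $\Phi>(M+1)N$, then all
surpluses exceed $N-1$, so $K=N$ and \eqref{super} holds. If $\Phi\le(M+1)N$ and $K>N-M$,
it holds as well.

Suppose finally that $K\le N-M$. Then at least $M$ players have $k_n<1$, so by \eqref{br}
the $M$ lowest surpluses are at most $K$. The average $f$ of the corresponding payoffs
satisfies $f\le K+1$ and
\[
\cL f\le1+\frac1M\sum_n\frac{k_n}K=1+\frac1M .
\]
This settles the case in which an average attains the minimum. Otherwise
$M+1\le\Phi\le f\le K+1$, and $\cL\Phi\le(K+1)/K\le1+1/M$. This proves \eqref{super}.

Let $p$ belong to $G_N^F$, and put $q=\Phi'-p(\Phi-1)$, using left derivatives, with
$q(0)=0$. By semiconcavity, the singular part of $dq$ is nonpositive. On $\{q>0\}$ we have
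$\Phi>1$, and \eqref{phase} and \eqref{super} give
\[
q'\le\frac{G_N^F(\Phi-1)}\rho\Big(1-\frac{\Phi'}{p(\Phi-1)}\Big)\le0
\qquad\text{almost everywhere.}
\]
Hence $q\le0$ throughout. At $z=\bar a$, every member of the family has $f'=f$ by
\eqref{refl}. So $\Phi'=\Phi$ there, and $q\le0$ means that $b(\Phi-1)\ge1$. The root of
$b=1$ is unique, so $\Phi-1\ge\hat y$ at $z=\bar a$. Together with $\Phi'\le p(\Phi-1)$
and \eqref{rep}, this shows that $\Phi\ge U[G_N^F]$ at every gap. Both claims follow from
the definition of $\Phi$. \qed

\section{Comparative Statics}

Let $\Lambda(y)=\int_0^y1/\kappa$. The integral over $[j-1,j]$ equals
$\frac1{j(j+1)}+\frac j{j+1}\ln\frac{j+1}j$. Summing over $j$,
\begin{equation}\label{Lam}
\Lambda(y)=\ln(1+y)+1-c_0+o(1)\qquad\text{as }y\to\infty .
\end{equation}

\begin{lemma}\label{est}
Let $\rho\ge1/2$, $-1\le\theta\le\theta_N$ and $G\in\{G_N^C,G_N^R\}$. For
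$1/2\le y\le N-1$, with an absolute implied constant,
\[
\rho b(y)=\Lambda(y)-\rho(1+\theta)y+O\Big(\frac1\rho+\frac{\rho+\ln N}N\Big).
\]
\end{lemma}

\begin{proof}
We have $\gamma>1$ and $\rho(\gamma-1)=1/\gamma-\rho(1+\theta)$. So
$\gamma\le1+1/\rho\le3$ and $\rho(\gamma-1)=1+O(1/\rho+1/N)$. Lemma~\ref{comp}(iii) then
gives the claim at $y=1/2$, and also $b\ge0$. Since $G\le1$, equation \eqref{phase} gives
$b(y)\le3/N+(1/2+\ln2y)/\rho$. Consequently
\[
\int_{1/2}^y\Big|\frac{G(s)}{s+b(s)}-\frac{g(s)}s\Big|\,ds
\le\int_{1/2}^{N-1}\Big(\frac{b(s)}{s^2}+\frac1{Ns}\Big)ds
=O\Big(\frac1\rho+\frac{\ln N}N\Big).
\]
Now integrate \eqref{phase}, noting that $g(s)/s=1/\kappa(s)$.
\end{proof}

\subsection{Proof of Proposition~\ref{large}}

The first claim follows from Proposition~\ref{ceil} and $G_N^C\ge g$. Next,
$G_N^R=g+1/N$ on $[0,N-1]$. Lemma~\ref{comp}, with part (iii) on $[0,1/2]$ and part (i)
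beyond, shows that $U[G_N^R]\to U[g]$ uniformly. With Proposition~\ref{rot}, this
identifies the limit of the supremum.

The infimum lies between $U[G_N^F]$ and $U_N^\dagger\le U[1]$. We have $G_N^F\ge1$, and
$G_N^F=1+1/M$ on $[0,N-M-1]$. For $G=1$, the function $1/p$ is integrable at zero. So
Lemma~\ref{comp} with $y_0=0$ gives $U[G_N^F]\to U[1]$ uniformly.

Let $\theta=-1$. For $G=1$ we have $\psi(z)=(e^z-1-z)/\rho$ and $\hat T=\rho$, which gives
$U[1](0)$. Since $G_N^C=g$ on $[0,N-2]$, letting $N\to\infty$ in Lemma~\ref{est} shows
that, for $G=g$, $\rho b(y)=\Lambda(y)+O(1/\rho)$ for all $y\ge1/2$. Solving $b=1$ with
\eqref{Lam} gives $\ln(1+\hat y)=\rho+c_0-1+o(1)$. \qed

\subsection{Proof of Proposition~\ref{thr}}

We apply Lemma~\ref{div}, so all functions $b$ and $p$ below are taken at
$\theta=\theta_N$.

\emph{The lower threshold.} For $\rho\ge1/2$ and $G\in\{G_N^C,G_N^R\}$, Lemma~\ref{est}
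and \eqref{Lam} give
\[
\rho b(N-1)=\ln N-c_0+O(1/\rho+\rho/N)+o(1)
\]
as $N\to\infty$, uniformly in $\rho$. For large $N$, it follows that $b(N-1)>1$ if
$1/2\le\rho\le\underline\rho_N-\epsilon$, and that $b(N-1)<1$ if
$\rho\ge\underline\rho_N+\epsilon$. Propositions~\ref{ceil} and~\ref{rot} now give (i) for
$\rho\ge1/2$, and the divergent MPE in (ii).

For $\rho<1/2$ we use the second bound in \eqref{two}. Take $G=G_N^A$ and suppose that
$b(N-1)<1$. As $G_N^A\ge(y+1)/N$, the function $b$ cannot fall below $1$ after reaching
it. So $b<1$ on $[0,N-1]$, and \eqref{phase} gives
\[
\rho>\rho b(N-1)\ge\int_0^{N-1}\frac y{y+1}\Big(\frac1{\kappa_A(y)}-\frac1N\Big)dy .
\]
Now $\kappa_A(y)\le1+\sqrt{Ny}$. Substituting $y=Nt$ and using Fatou's lemma, the lower
limit of the integral is at least $\int_0^1(t^{-1/2}-1)\,dt=1$. For large $N$ this
contradicts $\rho<1/2$, and (i) follows.

\emph{The upper threshold.} Let $\rho\ge2$ and $\alpha=1-1/(N\rho)$. For $G_N^\dagger$ we
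have $\psi(z)=(e^{\alpha z}-1-\alpha z)/(\rho\alpha^2)$ up to level $N-1$. Hence
\[
\int_0^{N-1}\frac{dy}{p^\dagger}=\psi^{-1}(N-1)=(1+O(1/N))\ln(N\rho),
\]
and $\rho b^\dagger(N-1)=(1+O(1/N))\ln(N\rho)-1$ by \eqref{phase}.

For $G_N^F$, let $Y=(M+1)N-1$. On $[0,N-1]$ we have $G_N^F\le1+O(1/M)$ and
$p^F\ge p^\dagger$. On $[N-1,Y]$ we have $G_N^F\le1/M+(y+1)/(N-M)$ and $p^F\ge y$.
Therefore
\begin{align*}
\rho b^F(Y)&=\int_0^Y\frac{G_N^F}{p^F}-\frac YN
\le(1+O(1/M))\ln(N\rho)+\frac{MN}{N-M}-\frac YN\\
&=(1+O(1/M))\ln(N\rho)-1,
\end{align*}
where we used $M^2/(N-M)=O(1/M)$.

For any fixed real $C$ and large $N$, the function $\rho-(1+C/M)\ln(N\rho)+1$ increases on
$\rho\ge2$. It equals $\pm\epsilon+o(1)$ at $\rho=\overline\rho_N\pm\epsilon$. So
$b^\dagger(N-1)>1$ in case (ii), and $b^F(Y)<1$ in case (iii). Lemma~\ref{div} and
Proposition~\ref{floor} complete the proof. \qed

\section{Proof of Proposition~\ref{sse}}

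Throughout, $\Delta\le1$, and implied constants depend only on $(N,r,\mu,\sigma)$. Let
$P_xu(a)=\E[e^{S(x)}u(A(x))]$. A player who takes action $k$, when the total intensity is
$K$ and her continuation payoff is $u$, obtains
\[
\Pi(a;k,K,u)=(1-k)\int_0^\Delta re^{-rt}P_{Kt}1(a)\,dt+\delta P_{K\Delta}u(a).
\]
By \eqref{int}, the expected payoff after time $T$ tends to zero as $T\to\infty$,
uniformly over strategies. So Bellman's equation and the one-shot deviation principle
apply.

Write $U=U_N^\Delta$ and $V=U_1^\Delta$. Fix a plan as a function of the increments of
$W$. Raising $a$ by $\epsilon$ multiplies its payoff by a factor in $[e^{-\epsilon},1]$.
Hence $U$ and $V$ are continuous and nonincreasing. Clearly $1\le U_m^\Delta\le U_m^*$.
Following the continuous-time optimum, with the stop postponed to the next revision date,
loses at most a factor $\delta$. So $U_m^\Delta\ge\delta U_m^*$.

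Any player can follow the single-agent plan, pretending that the frontier moves by her
effort alone. The true frontier is weakly ahead, so she has the information she needs and
earns at least $V(a)$. Thus the average payoff of any Nash equilibrium lies in
$[V(a),U(a)]$. It remains to attain every point of this interval.

Define the payoff from symmetric play and the best payoff from deviating from it:
\[
\varphi(a,K)=\Pi(a;K/N,K,U),\qquad
d(a,K)=\max_{k\in[0,1]}\Pi(a;k,K-K/N+k,V).
\]
Let $K^*(a)$ be the smallest maximizer of the continuous function $\varphi(a,\cdot)$ on
$[0,N]$. Then
\[
\varphi(a,K^*(a))=U(a),\qquad \varphi(a,0)=1+\delta(U(a)-1),\qquad d(a,0)=V(a).
\]
Put $a_0=(a_1^*+a_N^*)/2$ and $c=(1-\delta)/(N\Delta)$. The number $c$ is bounded above
and away from zero.

We repeatedly use one Gaussian estimate. For fixed $\epsilon>0$ and $x\le N$, let $E$ be
the event that $W$ moves by at least $\epsilon$ within $[0,x]$. Then
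$\E[e^{S(x)}\ind_E]=O(x^2)$ uniformly in $a$, by the Cauchy--Schwarz inequality and the
reflection principle.

\begin{lemma}[Short Steps]\label{short}
For small $\Delta$ and all $a\ge a_0$, we have $U(a)-1\ge cK^*(a)\Delta/8$.
\end{lemma}

\begin{proof}
The idea is that a step yielding less surplus would be improved by pausing halfway. Let
$w=U-1$, extended by $w(0)$ to negative arguments. Let
$Q_xw(a')=\E\,w(a'-\mu x-\sigma B_x)$. Unless the gap reaches zero, $S$ stays at $0$ and
the gap follows this unreflected motion. So, uniformly in $a'\ge a_1^*$, with $x=K\Delta$,
\begin{equation}\label{free}
\varphi(a',K)-1=-cx+\delta Q_xw(a')+O(x^2).
\end{equation}

Let $\ell=K^*(a)\Delta/2$, and suppose that $w(a)<c\ell/4$. Put
$h=-c\ell+\delta Q_\ell w$. Bellman's equation and \eqref{free} give $w-h\ge-O(\ell^2)$ on
$[a_1^*,\infty)$. In particular,
\begin{equation}\label{half}
\delta Q_\ell w(a)\le w(a)+c\ell+O(\ell^2).
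\end{equation}
Since the step $2\ell$ is optimal at $a$,
\[
Q_\ell h(a)=-c\ell+\delta Q_{2\ell}w(a)=w(a)+c\ell+O(\ell^2).
\]
Subtracting, and using $\ell\le N\Delta$,
\begin{equation}\label{up}
Q_\ell(w-h)(a)\le(\delta^{-1}-1)(w(a)+c\ell)+O(\ell^2)=O(\Delta\ell).
\end{equation}

We now bound the same quantity from below. Take $\Delta$ so small that
$2|\mu|\sqrt\ell\le\sigma$, and let $a'=a+s$ with $s\ge3\sigma\sqrt\ell$. At points left
of $a$, the ratio of the Gaussian kernel of $Q_\ell$ at $a'$ to its kernel at $a$ is at
most
\[
\exp\Big(-\frac{s^2-2|\mu|\ell s}{2\sigma^2\ell}\Big)\le e^{-3}<\frac15 .
\]
To the right of $a$, we have $w\le w(a)$. By \eqref{half},
\[
\delta Q_\ell w(a')\le w(a)+\tfrac15\delta Q_\ell w(a)\le c\ell/2+O(\ell^2).
\]
Since $w\ge0$, this gives $w-h\ge c\ell/2-O(\ell^2)$ on $[a+3\sigma\sqrt\ell,\infty)$.
Under the kernel at $a$, this half-line has probability at least $\pi_0=\Pr(B_1\ge4)>0$.
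The half-line $(-\infty,a_1^*)$ has probability $O(\ell^2)$, and $w-h$ is bounded. Hence
$Q_\ell(w-h)(a)\ge\pi_0c\ell/2-O(\ell^2)$. For small $\Delta$ this contradicts \eqref{up}.
\end{proof}

\begin{lemma}[Deviations]\label{dev}
For small $\Delta$, we have $d(a,K)\le\varphi(a,0)$ for all $a\ge0$ and
$0\le K\le K^*(a)$.
\end{lemma}

\begin{proof}
Let $K'=K-K/N+k$. Recall that $V\le U_1^*$, that $U_1^*$ satisfies \eqref{refl}, and that
$\beta(\cdot,U_1^*)=U_1^*\ind_{[0,a_1^*)}$. It\^o's formula and $P_x1\ge1$ give
\begin{align*}
\Pi(a;k,K',V)-U_1^*(a)
&\le\int_0^\Delta re^{-rt}P_{K't}\big[1-k-U_1^*+K'\beta(\cdot,U_1^*)\big](a)\,dt\\
&\le(1-\delta)\Big(-k+K'U_1^*(0)\sup_{x\le K'\Delta}P_x\ind_{[0,a_1^*)}(a)\Big).
\end{align*}

For $a\le a_0$, this gives $d(a,K)\le U_1^*(a)+O(\Delta)$, while
$\varphi(a,0)\ge\delta^2U_N^*(a)$. Now $U_N^*>U_1^*$ on $[0,a_0]$. Below $a_1^*$ the team
can run the single-agent plan $N$ times faster, and on $[a_1^*,a_0]$ we have
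$U_N^*>1=U_1^*$. The claim follows by compactness.

For $a\ge a_0$, we have $U_1^*(a)=1$, and the supremum is $O(K'\Delta)$. The last
parenthesis is thus at most $-k+O(\Delta)K'^2$. Since $K'^2\le2K^2+2k$, for small $\Delta$
we get $d(a,K)\le1+O(K^2\Delta^2)$. By Lemma~\ref{short},
$\varphi(a,0)\ge1+\delta cK\Delta/8$, which is at least as large when $\Delta$ is small.
\end{proof}

We now define the strategies. The players keep track of the gap $a$ and a promised payoff
$u\in[V(a),U(a)]$.
\begin{enumerate}[label=(\alph*)]
\item If $u\le\varphi(a,0)$, everyone exploits. The next promise is $1+(u-1)/\delta$,
which lies in $[u,U(a)]$.
\item If $u>\varphi(a,0)$, let $K$ be the smallest solution of $\varphi(a,K)=u$. It is
measurable in $(a,u)$ and lies in $[0,K^*(a)]$. Everyone plays $K/N$. The next promise is
the value of $U$ at the new gap.
\item After any deviation, the next promise is the value of $V$ at the new gap.
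\end{enumerate}
In (a) and (b), the current payoff plus the discounted next promise equals $u$. Promises
are bounded, and $\delta^j\E\,e^{S(jN\Delta)}\to0$ by \eqref{int}. So each promise is the
true continuation payoff. A one-shot deviation yields at most $d(a,0)=V(a)\le u$ in case
(a). By Lemma~\ref{dev}, it yields at most $\varphi(a,0)<u$ in case (b). The strategies
therefore form an SSE, whose payoff is any initial promise in $[V(a),U(a)]$. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}
\item Abreu, D. (1986). Extremal equilibria of oligopolistic supergames.
\emph{Journal of Economic Theory} 39, 191--225.
\item Alladi, K. and C. Grinstead (1977). On the decomposition of $n!$ into prime powers.
\emph{Journal of Number Theory} 9, 452--458.
\item Bolton, P. and C. Harris (1999). Strategic experimentation.
\emph{Econometrica} 67, 349--374.
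\item Bolton, P. and C. Harris (2000). Strategic experimentation: the undiscounted case.
In P. Hammond and G. Myles (eds.), \emph{Incentives, Organization, and Public Economics}.
Oxford University Press.
\item Callander, S. (2011). Searching and learning by trial and error.
\emph{American Economic Review} 101, 2277--2308.
\item Cetemen, D., C. Urgun and L. Yariv (2023). Collective progress: dynamics of exit
waves. \emph{Journal of Political Economy} 131, 2402--2450.
\item H\"orner, J., N. Klein and S. Rady (2022). Overcoming free-riding in bandit games.
\emph{Review of Economic Studies} 89, 1948--1992.
\item Keller, G. and S. Rady (2010). Strategic experimentation with Poisson bandits.
\emph{Theoretical Economics} 5, 275--311.
\item Keller, G., S. Rady and M. Cripps (2005). Strategic experimentation with
exponential bandits. \emph{Econometrica} 73, 39--68.
\item Li, S. (2023). Strategic exploration for innovation. arXiv:2108.07218, version of
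December 2023 (first posted August 2021).
\end{list}

\end{document}
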